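\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bp}{\bm p}
\newcommand{\bk}{\bm k}
\newcommand{\be}{\bm\epsilon}

\title{Zeros in Leptoquark Production at Photon Electron Colliders\\
for Every Charge and Every Photon Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The radiation zero in $e^-\gamma\to q\,\phi$ has been proposed as a way to identify a leptoquark $\phi$. It exists only for charges $-1/3$ and $-2/3$, and earlier studies found it displaced or filled by laser backscattering and erased by quasi-real photons. We address both limitations analytically at tree level. Every scalar or Yang-Mills vector leptoquark has a second zero, in the photon helicity asymmetry, whose position is independent of charge, spin and couplings. For light quarks it lies at $t=-M^2$, and for scalars it becomes a zero of the rate itself when the photon is polarised in the production plane. In suitable laboratory variables both zeros are exact for arbitrary energy spectra of the two beams and any quark mass. For photons radiated by a lepton we go beyond the equivalent photon approximation. The collinear logarithm is absent at the radiation zero, and the residual rate vanishes linearly with the cut on photon virtuality. We give this rate in closed form for both spins, and also without any cut for scalars and transverse vectors at high energy.
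\end{abstract}

\section{Introduction}

Leptoquarks are coloured bosons that turn a lepton into a quark. They appear when the two kinds of fermion are unified \cite{PS}, and their couplings to Standard Model fields are classified in Refs.~\cite{BRW,Dorsner}. Fourteen states in this classification couple to the electron. If one of them is discovered, its charge and spin will have to be measured without prior knowledge of its couplings.

Radiation amplitude zeros are suited to this task. They were first found in $W\gamma$ production \cite{MSS} and traced to a factorisation of tree amplitudes \cite{GHL}. A single-photon tree amplitude with gauge couplings vanishes when $Q_i/(p_i\cdot k)$ is the same for all the other external particles, where $Q_i$ and $p_i$ are their charges and momenta and $k$ is the photon momentum \cite{BB}.

Cuypers \cite{Cuypers} noticed such a zero in $e^-\gamma\to q\,\phi$, and Doncheski and Robinett \cite{DR} gave the factorised cross-sections. Bandyopadhyay, Dutta and Karan \cite{BDK} surveyed the leptoquark models and simulated the signal. For a leptoquark of mass $M$ and a massless quark of charge $Q_q$, the zero lies at
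\begin{equation}
\cos\theta^*=1+\frac{2Q_q}{1-M^2/s}\,,
\label{old}
\end{equation}
where $\theta$ is the angle between electron and leptoquark in the centre of momentum frame. This result has two limitations. First, the six states of charge $-4/3$ or $-5/3$ have no physical zero, so that an $e$-$p$ collider has been invoked for them \cite{Ilyin,BDK2}. Second, $\theta^*$ depends on $s$. Folding with a backscattered spectrum fills or displaces the zero \cite{Cuypers,DR,BDK}. For quasi-real photons Ref.~\cite{BDK} finds it completely smeared, and attributes this to the transverse momentum of the photon.

In this paper we show that all fourteen states share a second zero, that both zeros survive any spectrum of real photons exactly, and that photon virtuality fills the radiation zero only by a calculable amount with no collinear logarithm. As in the derivation of Eq.~\eqref{old}, we work at tree level with a point-like photon and an on-shell leptoquark, and give vector leptoquarks the Yang-Mills coupling to the photon.

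Several ingredients are known. The view of photon absorption as a Lorentz transformation comes from Refs.~\cite{BB,Brown}, and our condition for the first zero is their condition written in laboratory variables. A boost-invariant variable was used for the $W\gamma$ dip in Ref.~\cite{BEL}. Integrated helicity asymmetries were proposed as a test of leptoquark spin in Refs.~\cite{DG,Cuypers}. The second zero has two precursors in other reactions. Brodsky, Rizzo and Schmidt \cite{BRS} studied the energy at which the integrated asymmetry of $\gamma e\to W\nu$ changes sign, and noted that an angular zero must accompany it. The point $t=-m_\pi^2$ is known to be special in charged pion photoproduction with linearly polarised photons \cite{HH}. To our knowledge, the universal position of the second zero, its stability under folding, and the rates at the radiation zero for virtual photons are new.

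Sec.~\ref{sec:theory} derives the polarised cross-section. Sec.~\ref{sec:zeros} locates its zeros in the various models, and sec.~\ref{sec:nonmono} treats non-monochromatic and virtual photons. Sec.~\ref{sec:concl} concludes.

\section{Theoretical formalism}
\label{sec:theory}

We consider $e^-(p_e)\,\gamma(k)\to q(p_q)\,\phi(p_\phi)$, where $q$ is a quark or an anti-quark of mass $m$ and the electron is massless. The quark carries a fraction
\begin{equation}
z_0=-Q_q=1+Q_\phi
\end{equation}
of the electron's charge. We allow $k^2=-Q^2\le0$, and set $m=0$ whenever $Q^2\neq0$. Let $Y=Y_LP_L+Y_RP_R$. The vertex is $\Gamma=Y$ for a scalar and $\Gamma=\slashed\eta\,Y$ for a vector with outgoing polarisation vector $\eta$. We write $V=\bar u(p_q)\,\Gamma\,u(p_e)$.

For any $\epsilon$ with $\epsilon\cdot k=0$, the three Feynman diagrams give, up to a phase,
\begin{equation}
\M(\epsilon)=e\Big[\frac{N_e}{s}+z_0\frac{N_q}{U}+(1-z_0)\frac{N_\phi}{T}\Big],
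\label{amp}
\end{equation}
where $s=(p_e+k)^2$, $U=(p_q-k)^2-m^2$, $T=(p_\phi-k)^2-M^2$ and
\begin{align}
N_e&=\bar u\,\Gamma\,(2p_e\cdot\epsilon+\slashed k\slashed\epsilon)\,u\,,\qquad
N_q=\bar u\,(2p_q\cdot\epsilon-\slashed\epsilon\slashed k)\,\Gamma\,u\,,\nonumber\\
N_\phi&=2(p_\phi\cdot\epsilon)V+2\,\bar u\,[(k\cdot\eta)\slashed\epsilon-(\epsilon\cdot\eta)\slashed k]\,Y u\,.
\label{num}
\end{align}
The last term is absent for a scalar. For a vector, put $r=p_e-p_q$ and $X=2(p_\phi\cdot\epsilon)\eta+2(k\cdot\eta)\epsilon-2(\epsilon\cdot\eta)k$. The Yang-Mills vertex gives $X-(\epsilon\cdot\eta)r$, and the propagator numerator $g^{\mu\nu}-r^\mu r^\nu/M^2$ turns this into $X-(k^2/M^2)(\epsilon\cdot\eta)r$. The term in $r$ drops out if $k^2=0$ or $m=0$, which leaves $N_\phi$.

The numerators obey $N_e=N_q+N_\phi$. This follows from $(p_e-p_q)\cdot\epsilon=p_\phi\cdot\epsilon$ together with
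\begin{equation*}
\slashed k\slashed\epsilon+\slashed\epsilon\slashed k=0\,,\qquad
\slashed\eta\slashed k\slashed\epsilon+\slashed\epsilon\slashed k\slashed\eta=2(k\cdot\eta)\slashed\epsilon-2(\epsilon\cdot\eta)\slashed k\,.
\end{equation*}
Eliminating $N_e$ and using $s+U+T=-Q^2$, we obtain the factorisation of Ref.~\cite{GHL} with its exact off-shell remainder:
\begin{equation}
\M(\epsilon)=e\,\frac{U+z_0s}{s}\Big[\frac{N_q}{U}-\frac{N_\phi}{T}\Big]-e\,\frac{Q^2N_\phi}{s\,T}\,.
\label{exact}
\end{equation}

In the rest of this section the photon is real. The third axis points along the electron beam, and $n$ is a fixed null vector along the opposite beam. Bold letters denote transverse two-vectors. We describe an event by the transverse momentum $\bp$ of the quark, with $p_T=|\bp|$, and by
\begin{equation}
z=\frac{n\cdot p_q}{n\cdot(p_q+p_\phi)}=\frac{(E+p^3)_q}{(E+p^3)_q+(E+p^3)_\phi}\,.
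\label{zdef}
\end{equation}
We also define
\begin{equation}
\mu^2=zM^2+(1-z)m^2,\qquad D=\mu^2+p_T^2\,,\qquad \rho=\frac{\mu^2-p_T^2}{\mu^2+p_T^2}\,.
\end{equation}
The mass-shell conditions then give
\begin{equation}
s=\frac{D}{z(1-z)}=\frac{2\mu^2}{z(1-z)(1+\rho)}\,,\qquad U=-zs\,,\qquad T=-(1-z)s\,.
\label{kin}
\end{equation}

Take $\epsilon$ purely transverse. The Lorentz generator $a\mapsto(k\cdot a)\epsilon-(\epsilon\cdot a)k$ keeps $n\cdot a$ fixed and shifts the transverse part of $a$ by $(k\cdot a)\be$. It acts on spinors as $u\mapsto\frac12\slashed\epsilon\slashed k\,u$ and $\bar u\mapsto-\frac12\bar u\,\slashed\epsilon\slashed k$. Light-front helicity states \cite{LB} are obtained by applying these commuting transformations to spin eigenstates moving along the beam axis. In that basis the spin terms in Eq.~\eqref{num} are therefore derivatives with respect to the transverse momenta of $q$ and $\phi$:
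\begin{equation}
N_q=-2(\be\cdot\bp)V+zs\,\be\cdot\nabla_qV\,,\qquad
N_\phi=2(\be\cdot\bp)V+(1-z)s\,\be\cdot\nabla_\phi V\,.
\end{equation}
The leptoquark has transverse momentum $-\bp$, so the gradient in $\bp$ at fixed $z$ is $\nabla=\nabla_q-\nabla_\phi$. Eq.~\eqref{exact} becomes
\begin{equation}
\M=e\,(z-z_0)\;\be\cdot\bm G\,,\qquad \bm G=\nabla V-\frac{2\bp}{D}V=D\,\nabla\frac{V}{D}\,.
\label{master}
\end{equation}
It remains to find how $V$ depends on $\bp$. Below, $h=\pm1$ is twice the electron helicity, $Y_{+1}=Y_R$, $Y_{-1}=Y_L$, and constant phases are dropped.

\subsection{Scalar leptoquark}

The quark spinor is $\bar u(p_q)=\bar u_0\,[1-\slashed p_\perp\slashed n/(2n\cdot p_q)]$, where $\bar u_0$ is its value at $\bp=0$. Hence $V$ has degree at most one in $\bp$. Explicitly,
\begin{equation}
V=\frac{Y_h\,(p_x+ihp_y)}{\sqrt z}\quad\text{(helicity flipped)},\qquad
V=\frac{Y_h\,m}{\sqrt z}\quad\text{(helicity kept)}.
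\label{VS}
\end{equation}

\subsection{Vector leptoquark}

A transverse $\eta$ is a constant plus a multiple of $n$ that is linear in $\bp$. Since $\slashed n^2=0$, $V$ again has degree at most one. The longitudinal vector is $\eta=p_\phi/M-Mn/(n\cdot p_\phi)$, and $\bar u\slashed p_\phi Yu=\bar u(\slashed k-m)Yu$. Now $k\propto Dn$ at fixed $z$, and $\bar u\slashed n$ does not depend on $\bp$. So for every $m$ the longitudinal $V$ is a polynomial of degree at most one plus a multiple of $D$.

For $m=0$ the current $j^\mu=\bar u\gamma^\mu u$ has $n\cdot j=2\sqrt z\,n\cdot p_e$ and $\bm j=(1,ih)(p_x-ihp_y)/\sqrt z$. For transverse states $V=-Y_h\,\bm\eta\cdot[\bm j+2\sqrt z\,\bp/(1-z)]$. The vertices for leptoquark helicity $h$, $-h$ and $0$ are thus
\begin{equation}
V_h=\frac{\sqrt2\,Y_h(p_x-ihp_y)}{\sqrt z\,(1-z)}\,,\quad
V_{-h}=\frac{\sqrt{2z}\,Y_h(p_x+ihp_y)}{1-z}\,,\quad
V_0=\sqrt z\,Y_h\Big(\frac sM-\frac{2M}{1-z}\Big).
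\label{VV}
\end{equation}

\subsection{Differential cross-section}

By rotational invariance about the beam, each helicity component of $V$ contains a single azimuthal harmonic. For either spin and any $m$, it therefore has the form $b_\pm(p_x\pm ip_y)$ or $a+cD$, with coefficients independent of $\bp$. The components of $\bm G$ along and across $\bp$ are, in these two cases,
\begin{equation}
(G_\parallel,G_\perp)=b_\pm\,(\rho,\pm i)\,,\qquad (G_\parallel,G_\perp)=(-2a\,p_T/D,\;0)\,.
\label{G}
\end{equation}
Note that $4p_T^2/D^2=(1-\rho^2)/\mu^2$. Let $\sum$ denote the sum over final helicities and the average over an electron beam of longitudinal polarisation $P_e$. We define three functions of $z$:
\begin{equation}
B=\sum\big(|b_+|^2+|b_-|^2\big),\qquad \Delta=\sum\big(|b_+|^2-|b_-|^2\big),\qquad C=\sum|a|^2/\mu^2.
\end{equation}

Let the photons have mean helicity $\xi_c$ and linear polarisation $\xi_l$ at an angle $\chi$ to $\bp$. They move along the negative third axis, so on average $2\,\mathrm{Im}\,\epsilon_\parallel^*\epsilon_\perp=-\xi_c$ and $|\epsilon_\parallel|^2-|\epsilon_\perp|^2=\xi_l\cos2\chi$. With $d\sigma/dz=\sum|\M|^2/(16\pi s)$ for each of three colours, we find
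\begin{align}
2\pi\frac{d\sigma}{dz\,d\chi}&=\frac{3\alpha}{4s}\,(z-z_0)^2\,W\,,\label{xs}\\
W&=\overline W+\xi_c\,\Delta\,\rho-\tfrac12\,\xi_l\,(B-C)(1-\rho^2)\cos2\chi\,,\label{W}\\
\overline W&=\tfrac12\big[B(1+\rho^2)+C(1-\rho^2)\big].\nonumber
\end{align}
With $\Y_\pm=\frac12[(1+P_e)|Y_R|^2\pm(1-P_e)|Y_L|^2]$, Eqs.~\eqref{VS} and \eqref{VV} give
\begin{align}
\text{scalar:}\quad& B=\frac{\Y_+}{z}\,,&&\Delta=\frac{\Y_-}{z}\,,&&C=\frac{m^2\,\Y_+}{z\mu^2}\,,\label{BS}\\
\text{vector, }m=0:\quad& B=\frac{2(1+z^2)\Y_+}{z(1-z)^2}\,,&&\Delta=-\frac{2(1+z)\Y_-}{z(1-z)}\,,&&C=\frac{4\,\Y_+}{(1-z)^2}\,.\label{BV}
\end{align}

Two checks are available. For $m=0$ one has $z=\frac12(1-x)(1-\cos\theta)$ and $\rho=2x/(1-z)-1$, where $x=M^2/s$. With these substitutions $4e^2(z-z_0)^2\overline W$ reproduces both spin-summed matrix elements of Ref.~\cite{BDK}. Next, the vector case with $z_0=0$ describes $\gamma e\to W\nu$, and the $\xi_c$ term integrates to a multiple of
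\begin{equation*}
\int_0^{1-x}\!dz\,\frac{z(1+z)}{1-z}\,\rho=\frac{13}{2}-5x-\frac32x^2+(2+6x)\ln x\,.
\end{equation*}
This equals $x^2T_1/16$, where $T_1$ is the Standard Model function in Eq.~(4) of Ref.~\cite{BRS}.

\section{Leptoquark models and their zeros}
\label{sec:zeros}

The factor $(z-z_0)^2$ in Eq.~\eqref{xs} is the radiation zero. It lies at
\begin{equation}
z=1+Q_\phi
\label{zero1}
\end{equation}
for all $s$, $M$ and $m$, and reduces to Eq.~\eqref{old} when $m=0$. It is physical if $0<z_0<1$ and $s\ge M^2/(1-z_0)+m^2/z_0$.

The photon helicity enters Eq.~\eqref{W} only through $\xi_c\Delta\rho$, and $\Delta$ does not depend on $p_T$. The difference between the rates for the two photon helicities therefore vanishes at
\begin{equation}
p_T^2=zM^2+(1-z)m^2 .
\label{zero2}
\end{equation}
This condition contains neither the charge, nor the spin, nor the couplings of the leptoquark, and it holds for top quarks too. By Eq.~\eqref{kin} it is physical if $s\ge2(M+m)^2$. For light quarks $t=(p_e-p_q)^2=-p_T^2/z$, and the condition is simply $t=-M^2$. Table~\ref{tab} collects the two zeros.

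\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$Q_\phi$ & Scalars & Vectors & Radiation zero & Zero of helicity asymmetry\\
\hline
$-1/3$ & $S_1,\ S_3$ & $V_2,\ \widetilde V_2$ & $z=2/3$ & $p_T^2/z=M^2$\\
$-2/3$ & $R_2,\ \widetilde R_2$ & $U_1,\ U_3$ & $z=1/3$ & $p_T^2/z=M^2$\\
$-4/3$ & $\widetilde S_1,\ S_3$ & $V_2$ & none & $p_T^2/z=M^2$\\
$-5/3$ & $R_2$ & $\widetilde U_1,\ U_3$ & none & $p_T^2/z=M^2$\\
\hline
\end{tabular}
\caption{Zeros for the fourteen states produced with a light quark. $Q_\phi$ is the charge of the outgoing boson.}
\label{tab}
\end{table}

The direction in which the asymmetry crosses zero gives the spin. By Eqs.~\eqref{BS} and \eqref{BV}, $\Delta/\Y_-$ is positive for scalars and negative for vectors, and $\Y_-/\Y_+$ is fixed by the dependence of the rate on $P_e$. Moreover, degenerate members of a multiplet produced with light quarks share the zero \eqref{zero2}. It needs no measurement of jet charge, whereas the radiation zero of one member is covered by the production of its partner.

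Eq.~\eqref{G} also determines all the other zeros of the rate itself for $m=0$ and $p_T>0$. For a scalar the amplitude is proportional to $\rho\,\epsilon_\parallel+ih\,\epsilon_\perp$. If both electron helicities contribute, the rate vanishes only for $\epsilon_\perp=0$ and $\rho=0$. Indeed, photons polarised in the production plane give
\begin{equation}
W=\frac{\Y_+}{z}\Big(\frac{M^2+t}{M^2-t}\Big)^2 .
\end{equation}
Thus scalars of charge $-4/3$ and $-5/3$ do have an amplitude zero at an $e$-$\gamma$ collider. If only one helicity contributes, the elliptical polarisation $\epsilon_\perp/\epsilon_\parallel=ih\rho_*$ moves this zero to any chosen $\rho=\rho_*$, so it can be reached at any energy above threshold.

For a vector, a vanishing rate would need $\rho\,\epsilon_\parallel\pm i\epsilon_\perp=0$ for both signs as well as $\epsilon_\parallel=0$, which is impossible. At $\epsilon_\perp=0$ and $t=-M^2$ both transverse amplitudes vanish, and the leptoquark is produced with light-front helicity zero.

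Finally, $ds/s^2\propto d\rho$ at fixed $z$, and $\rho$ runs from $1$ at threshold to $-1$ at infinite energy. Hence
\begin{equation}
\int\frac{ds}{s}\Big[\frac{d\sigma}{dz}(\xi_c=1)-\frac{d\sigma}{dz}(\xi_c=-1)\Big]\propto\int_{-1}^{1}\rho\,d\rho=0\,.
\end{equation}
The Drell-Hearn-Gerasimov integral is known to vanish for total Born cross-sections \cite{ACM}. Here it vanishes at each $z$ separately.

\section{Effects of non-monochromatic photons}
\label{sec:nonmono}

\subsection{Laser backscattering}

Let the electron and photon beams be collinear, with any joint distribution of energies and any energy-dependent $P_e$, $\xi_c$ and $\xi_l$. This covers backscattered photons \cite{Ginzburg}, beamstrahlung and collinear radiation from the electron. The variables $z$ and $p_T$ are invariant under boosts along the beam, and are measured without knowledge of either initial energy.

Let $F(s)\,ds$ be the fraction of luminosity in $ds$. Eq.~\eqref{kin} gives $|ds/s|=d\rho/(1+\rho)$, so the folded cross-section is
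\begin{equation}
2\pi\frac{d\sigma}{dz\,d\rho\,d\chi}=\frac{3\alpha}{4}\,\frac{(z-z_0)^2\,W}{1+\rho}\;F\Big(\frac{2\mu^2}{z(1-z)(1+\rho)}\Big),
\label{fold}
\end{equation}
where the polarisations in $W$, and their products, are averaged over collisions with that value of $s$.

The spectrum enters only as a factor, so it neither moves nor fills either zero. The one-dimensional distribution $d\sigma/dz$ keeps its double zero at $z_0$. The helicity-odd part of $d\sigma/d\rho$ vanishes at $\rho=0$ after integration over any range of $z$. That part is isolated by reversing the helicities of both the laser and the beam it scatters from, which reverses $\xi_c$ and preserves $F$. The filling seen in Refs.~\cite{Cuypers,DR,BDK} arises because a fixed angle corresponds to different values of $z$ at different photon energies.

\subsection{Quasi-real photons with a veto}

Now let the photon be radiated by an unpolarised lepton of mass $m_\ell$ and momentum $l$. We keep its virtuality and its transverse momentum $\bk$, and evaluate the three photon-exchange diagrams. These form the gauge-invariant set that the equivalent photon approximation \cite{Budnev} describes. We retain the definition \eqref{zdef} of $z$ and put
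\begin{equation}
S=2p_e\cdot l\,,\qquad \nu=2p_e\cdot k=yS\,,\qquad\text{so that}\quad \bk^2=(1-y)Q^2-y^2m_\ell^2\,.
\end{equation}
Then $k=\nu n/(2n\cdot p_e)+\beta p_e+k_\perp$, where $\beta=(\bk^2-Q^2)/\nu$ is negative and of order $Q^2$.

Let $\hat e_1,\hat e_2$ be transverse unit vectors. The vectors
\begin{equation}
\epsilon_i=\hat e_i+\frac{2k_i}{\nu}\,p_e\,,\qquad \epsilon_0=k+\frac{2Q^2}{\nu}\,p_e
\end{equation}
are orthogonal to $k$ and to one another, with $\epsilon_i^2=-1$ and $\epsilon_0^2=Q^2$. In this basis $y\,l=(1-\frac y2)\epsilon_0-k_i\epsilon_i+\frac y2k$. The current is conserved, so the lepton tensor may be replaced by $4l^\mu l^\nu-Q^2g^{\mu\nu}$. With $\M_a=\M(\epsilon_a)$, the squared $2\to3$ amplitude and the cross-section are exactly
\begin{align}
|A|^2&=\frac{e^2}{Q^4}\sum\Big\{\frac4{y^2}\Big|k_i\M_i-\Big(1-\frac y2\Big)\M_0\Big|^2+Q^2\big(|\M_1|^2+|\M_2|^2\big)-|\M_0|^2\Big\},\label{A2}\\
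\frac{d\sigma}{dz\,dy\,dQ^2}&=\frac{3\,\langle|A|^2\rangle}{256\pi^3S}\,,\label{ps}
\end{align}
where the brackets denote the azimuthal average.

At fixed $z$ the three denominators stay away from zero, because $s\ge M^2$, $-T\ge M^2$ and $-U\ge zM^2/(1-z)$. We may therefore expand Eq.~\eqref{exact} in $Q$. Its prefactor is
\begin{equation}
U+z_0s=(z_0-z)\nu+2\,\bp\cdot\bk+O(Q^2)\,.
\end{equation}
For $\epsilon=\epsilon_i$ the square bracket is $-G_i+O(Q)$. For $\epsilon=\epsilon_0$ we have $N_q=-UV+O(Q^2)$ and $N_\phi=-TV+O(Q^2)$, so the bracket is $O(Q^2)$.

For $z\ne z_0$, Eq.~\eqref{A2} then has the usual $1/Q^2$ behaviour. A veto on the scattered lepton imposes $Q^2<Q_{\max}^2$, and the logarithmic term is
\begin{equation}
\frac{d\sigma}{dz\,dy}\Big|_{\log}=\frac{3\alpha^2\,[1+(1-y)^2]}{8\pi y\nu}\;L\,(z-z_0)^2\,\overline W\,,\qquad L=\ln\frac{(1-y)Q_{\max}^2}{y^2m_\ell^2}\,.
\label{log}
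\end{equation}
At $z=z_0$, on the other hand,
\begin{equation}
\M_i=-\frac{2e}{\nu}(\bp\cdot\bk)\,G_i+O(Q^2)\,,\qquad \M_0=\frac{eQ^2}{\nu}\,V+O(Q^3)\,.
\label{null}
\end{equation}
Every term in the braces of Eq.~\eqref{A2} is now $O(Q^4)$. The photon pole cancels completely, and $|A|^2$ is bounded uniformly in $m_\ell$. With or without a veto, and for both spins, the rate at $z_0$ has no collinear logarithm.

To find this rate, take $m_\ell^2\ll Q^2\ll M^2$ and let $\omega$ be the angle from $\bp$ to $\bk$. Then
\begin{equation*}
2(\bp\cdot\bk)(\bk\cdot\bm G)=(1-y)Q^2p_T\,[G_\parallel(1+\cos2\omega)+G_\perp\sin2\omega]\,.
\end{equation*}
Inserting Eq.~\eqref{null} in Eq.~\eqref{A2} and averaging over $\omega$ gives $\langle|A|^2\rangle=2e^4(1-y)K/(y\nu)^2$, where
\begin{equation}
K=\sum\Big\{2|V|^2+2(2-y)\,p_T\,\mathrm{Re}(V^*G_\parallel)+p_T^2\big[g\,|G_\parallel|^2+(1-y+y^2)|G_\perp|^2\big]\Big\}
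\end{equation}
and $g=3-3y+y^2$. In the axes of Eq.~\eqref{G}, the components of the first kind have $V=b_\pm p_T$. The longitudinal vector component in Eq.~\eqref{VV} has $V=a\rho/(1+\rho)$ and $p_TG_\parallel=-a(1-\rho)$. Writing $w=1-\rho^2$, we get $K=\mu^2\kappa/(1+\rho)^2$ with
\begin{equation}
\kappa=Bw\big[3-y+y^2+2(2-y)\rho+g\rho^2\big]+C\big[2\rho^2-2(2-y)\rho w+gw^2\big].
\label{kappa}
\end{equation}
Eqs.~\eqref{kin} and \eqref{ps} now give the rate at the zero, to leading order in $Q_{\max}/M$ and $m_\ell/Q_{\max}$:
\begin{equation}
\frac{d\sigma}{dz\,dy}\Big|_{z=z_0}=\frac{3\alpha^2(1-y)}{32\pi y\nu}\;z_0(1-z_0)^2\,\kappa\;\frac{Q_{\max}^2}{M^2}\,,\qquad \rho=\frac{2M^2}{(1-z_0)\,yS}-1\,.
\label{floor}
\end{equation}

We define the half-width $\delta z$ of the filled region as the distance from $z_0$ at which Eq.~\eqref{log}, with $\overline W$ evaluated at $z_0$, equals Eq.~\eqref{floor}:
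\begin{equation}
\delta z^2=\frac{1-y}{1+(1-y)^2}\;\frac{z_0(1-z_0)^2\,\kappa}{4\overline W}\;\frac{Q_{\max}^2}{M^2L}\,.
\end{equation}
The first bracket in Eq.~\eqref{kappa} is at most $3+4|\rho|+3\rho^2\le5(1+\rho^2)$. The second is at most $2\rho^2+3w+4|\rho|w\le5$. Since $C\le B$, it follows that $\kappa\le20\overline W$. The first fraction is at most $1/2$, and $z_0(1-z_0)^2\le4/27$. Therefore
\begin{equation}
\delta z\le\sqrt{\frac{10}{27L}}\;\frac{Q_{\max}}{M}
\label{bound}
\end{equation}
for both spins, both charges, all couplings and all $y$. For example, $Q_{\max}=M/100$ and $L=20$ give $\delta z<1.4\times10^{-3}$. The zeros of the two charges are $1/3$ apart.

\subsection{Quasi-real photons without a veto}

Without a veto, $|\bk|$ can be as large as $M$. For scalars and transverse vectors the rate at $z_0$ can still be integrated in closed form at leading power in $M^2/S$, using the impact-parameter method of Ref.~\cite{BKS}. In this limit $y\to0$, $\beta\to0$ and $Q^2\to\bk^2$. Only the term $4|l\cdot\M|^2$ survives in Eq.~\eqref{A2}, and $l\propto n$.

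Put $\epsilon=n$ in Eq.~\eqref{num}. The spin terms are now finite transverse shifts, by $\pm\bk$, of the wave function of the particle that absorbs the photon. As $V$ is invariant under a common transformation of all three particles,
\begin{gather*}
N_e=2n\cdot p_e\,V(\bp-z\bk),\qquad N_q=2n\cdot p_q\,V(\bp-\bk),\qquad N_\phi=2n\cdot p_\phi\,V(\bp),\\
s=\frac{D(\bp-z\bk)}{z(1-z)}\,,\qquad U=-\frac{D(\bp-\bk)}{1-z}\,,\qquad T=-\frac{D(\bp)}{z}\,.
\end{gather*}
With $\psi=V/D$ and $dy=ds/S$, Eq.~\eqref{ps} becomes
\begin{equation}
\frac{d\sigma}{dz}=\frac{3\alpha^2z(1-z)}{4\pi^3}\int\frac{d^2k}{\bk^4}\int d^2p\,\sum\big|\psi(\bp-z\bk)-z_0\psi(\bp-\bk)-(1-z_0)\psi(\bp)\big|^2 .
\end{equation}

Let $\tilde\psi(\bm r)$ be the unitary Fourier transform of $\psi$. At $z=z_0$ the inner integral equals $\int d^2r\sum|\tilde\psi|^2f(\bk\cdot\bm r)$, where
\begin{equation*}
f(v)=2z_0\big[1-\cos\big((1-z_0)v\big)\big]+2(1-z_0)\big[1-\cos(z_0v)\big]-2z_0(1-z_0)\big[1-\cos v\big].
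\end{equation*}
With a small cutoff $\Lambda$,
\begin{equation*}
\int_{|\bk|>\Lambda}\frac{d^2k}{\bk^4}\,(1-\cos\bk\cdot\bm r)=\frac{\pi \bm r^2}{2}\big[-\ln(\Lambda|\bm r|)+\text{const}\big]+o(1)\,.
\end{equation*}
The cutoff, the constant and $\ln|\bm r|$ cancel among the three terms of $f$, because $z_0(1-z_0)^2+(1-z_0)z_0^2=z_0(1-z_0)$. What remains is
\begin{equation}
\int\frac{d^2k}{\bk^4}\,f(\bk\cdot\bm r)=\pi\bm r^2\,z_0(1-z_0)\,H\,,\qquad H=-z_0\ln z_0-(1-z_0)\ln(1-z_0)\,.
\end{equation}
By Eq.~\eqref{G}, $\int d^2r\,\bm r^2\sum|\tilde\psi|^2=\int d^2p\,B(1+\rho^2)/D^2=4\pi B/(3\mu^2)$. Hence
\begin{equation}
\frac{d\sigma}{dz}\Big|_{z=z_0}=\frac{\alpha^2}{\pi M^2}\;z_0(1-z_0)^2\,B\,H\,,
\label{noveto}
\end{equation}
where $H=\ln3-\frac23\ln2\simeq0.64$ for both charges.

Away from the zero, integrating the $B$ term of Eq.~\eqref{log} over $y$ gives $\alpha^2(1-z)BL(z-z_0)^2/(2\pi M^2)$. To logarithmic accuracy $Q_{\max}\sim M$ and $y\sim M^2/S$, so $L\simeq2\ln[S/(m_\ell M)]$. Comparison with Eq.~\eqref{noveto} yields
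\begin{equation}
\delta z^2=\frac{2z_0(1-z_0)H}{L}\simeq\frac{0.28}{L}\,.
\end{equation}
For $L=30$ this is $\delta z\simeq0.1$, so the dip persists even when every photon transverse momentum is accepted. Eq.~\eqref{noveto} does not cover longitudinal vectors, for which $N_\phi$ has an extra term growing with $Q^2$.

\section{Conclusion}
\label{sec:concl}

The tree-level process $e^-\gamma\to q\,\phi$ has two zeros that no spectrum of collinear real photons can move or fill. The radiation zero at $z=1+Q_\phi$ measures the charge of eight of the fourteen leptoquark states. The zero of the helicity asymmetry at $p_T^2=zM^2+(1-z)m^2$ is present for all fourteen. For light quarks the sign of its slope gives the spin, and for scalars linear polarisation turns it into a zero of the amplitude. The transverse momentum of quasi-real photons does not erase the radiation zero in $z$. It leaves the residual rates \eqref{floor} and \eqref{noveto}, which lack the large logarithm of the surrounding distribution.

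These results are inclusive in the leptoquark decay. We have not computed gluon radiation, resolved photons, finite width or detector effects, all of which will contribute to a measured dip. In lepton collisions $Z$ exchange and annihilation diagrams add to the residual rates as well, and need not be smaller than the terms computed here. They have no pole at $Q^2=0$, so they do not restore the logarithm, and they too vanish as the veto is tightened.

\begin{thebibliography}{99}
\bibitem{PS} J.~C.~Pati and A.~Salam, Phys.\ Rev.\ D 10 (1974) 275.
\bibitem{BRW} W.~Buchm\"uller, R.~R\"uckl and D.~Wyler, Phys.\ Lett.\ B 191 (1987) 442.
\bibitem{Dorsner} I.~Dor\v sner, S.~Fajfer, A.~Greljo, J.~F.~Kamenik and N.~Ko\v snik, Phys.\ Rept.\ 641 (2016) 1.
\bibitem{MSS} K.~O.~Mikaelian, M.~A.~Samuel and D.~Sahdev, Phys.\ Rev.\ Lett.\ 43 (1979) 746.
\bibitem{GHL} C.~J.~Goebel, F.~Halzen and J.~P.~Leveille, Phys.\ Rev.\ D 23 (1981) 2682; D.~Zhu, Phys.\ Rev.\ D 22 (1980) 2266.
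\bibitem{BB} S.~J.~Brodsky and R.~W.~Brown, Phys.\ Rev.\ Lett.\ 49 (1982) 966; R.~W.~Brown, K.~L.~Kowalski and S.~J.~Brodsky, Phys.\ Rev.\ D 28 (1983) 624.
\bibitem{Cuypers} F.~Cuypers, Nucl.\ Phys.\ B 474 (1996) 57, hep-ph/9508397.
\bibitem{DR} M.~A.~Doncheski and R.~W.~Robinett, \emph{Radiation zeros and scalar particles beyond the standard model}, hep-ph/9805328.
\bibitem{BDK} P.~Bandyopadhyay, S.~Dutta and A.~Karan, \emph{Investigating the production of leptoquarks by means of zeros of amplitude at photon electron collider}, arXiv:2003.11751.
\bibitem{Ilyin} V.~Ilyin, A.~Pukhov, V.~Savrin, A.~Semenov and W.~von Schlippe, Phys.\ Lett.\ B 351 (1995) 504, hep-ph/9503401.
\bibitem{BDK2} P.~Bandyopadhyay, S.~Dutta and A.~Karan, \emph{Zeros of amplitude in the associated production of photon and leptoquark at $e$-$p$ collider}, arXiv:2012.13644.
\bibitem{Brown} R.~W.~Brown, \emph{Understanding something about nothing: radiation zeros}, hep-th/9506018.
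\bibitem{BEL} U.~Baur, S.~Errede and G.~Landsberg, Phys.\ Rev.\ D 50 (1994) 1917.
\bibitem{DG} M.~A.~Doncheski and S.~Godfrey, Phys.\ Rev.\ D 51 (1995) 1040, hep-ph/9407317.
\bibitem{BRS} S.~J.~Brodsky, T.~G.~Rizzo and I.~Schmidt, \emph{$W$ anomalous moments and the polarization asymmetry zero in $\gamma e\to W\nu$}, hep-ph/9505441.
\bibitem{HH} H.~Harari and B.~Horovitz, \emph{Vector dominance and forward photoproduction of charged pions by polarized photons}, Phys.\ Lett.\ B 29, no.~5 (1969).
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D 22 (1980) 2157.
\bibitem{ACM} G.~Altarelli, N.~Cabibbo and L.~Maiani, Phys.\ Lett.\ B 40 (1972) 415; S.~J.~Brodsky and I.~Schmidt, Phys.\ Lett.\ B 351 (1995) 344.
\bibitem{Ginzburg} I.~F.~Ginzburg, G.~L.~Kotkin, V.~G.~Serbo and V.~I.~Telnov, Nucl.\ Instrum.\ Meth.\ 205 (1983) 47.
\bibitem{Budnev} V.~M.~Budnev, I.~F.~Ginzburg, G.~V.~Meledin and V.~G.~Serbo, Phys.\ Rept.\ 15 (1975) 181.
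\bibitem{BKS} J.~D.~Bjorken, J.~B.~Kogut and D.~E.~Soper, Phys.\ Rev.\ D 3 (1971) 1382.
\end{thebibliography}

\end{document}
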